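\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=1.2in,top=1in,right=1.2in,bottom=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm*}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal O}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\ba}{\mathfrak a}
\newcommand{\sS}{\mathsf S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
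\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Image}{Image}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[A single alteration for algebraically $\bQ$-Gorenstein pairs]{Test ideals via a single alteration for\\ algebraically $\bQ$-Gorenstein pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal variety over a perfect field of characteristic $p>0$. Schwede, Tucker and Zhang proved that if $K_X+\Delta$ is $\bQ$-Cartier, then one alteration computes the test ideals $\tau(X;\Delta+\lambda D)$ for all $\lambda\ge0$. We prove this when $K_X+\Delta$ is only algebraically equivalent to a $\bQ$-Cartier divisor, \'etale locally, and with $D$ replaced by any nonzero ideal. This covers every pair on a normal surface whose resolution graphs are trees. We also show that the $F$-jumping numbers of such pairs are discrete and rational. In contrast with characteristic zero, it is not enough that $K_X+\Delta$ be numerically $\bQ$-Cartier: for every $p$ we construct a normal surface whose test ideal is computed by no alteration.
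\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a normal variety over a perfect field of characteristic $p>0$, let $\Delta$ be a $\bQ$-divisor on $X$, and let $\ba\subseteq\O_X$ be a nonzero ideal sheaf. When $K_X+\Delta$ is $\bQ$-Cartier, there is one alteration $\pi:Y\to X$, with $\ba\O_Y=\O_Y(-G)$ invertible, such that
\begin{equation}\label{eq.Main}
\tau(X;\Delta,\ba^\lambda)=\Image\Big(\pi_*\O_Y(\lceil K_Y-\pi^*(K_X+\Delta)-\lambda G\rceil)\xrightarrow{\ \Tr\ }K(X)\Big)
\end{equation}
for all real $\lambda\ge0$. For $\ba=\O_X(-D)$ this is the main theorem of Schwede, Tucker and Zhang \cite{STZ}, which builds on \cite{BST}. Schwede and Tucker \cite{ST} extended it to all ideals. There is a variant for finitely generated anti-canonical algebras \cite{CEMS}, and a version for a fixed exponent in mixed characteristic \cite{BMP}.

The right side of \eqref{eq.Main} makes sense as soon as $K_X+\Delta$ is \emph{numerically} $\bQ$-Cartier, if $\pi^*$ denotes the numerical pullback. On a surface this is Mumford's pullback, and it always exists. In characteristic zero, a single log resolution computes the multiplier ideals of a numerically $\bQ$-Gorenstein variety \cite{BdFFU}. Test ideals of such varieties are studied in \cite{dFDTT,Ta}, but the results above do not apply to them. In particular \cite{CEMS} does not, since a numerically $\bQ$-Cartier divisor with a finitely generated algebra is already $\bQ$-Cartier.

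We call a $\bQ$-divisor \emph{algebraically $\bQ$-Cartier} if, \'etale locally, a multiple of it is algebraically equivalent to zero (Definition \ref{def.Cartier}). This condition lies between being $\bQ$-Cartier and being numerically $\bQ$-Cartier, and we show that it suffices.

\begin{mainthm*}[Theorem \ref{thm.Main}]
Let $X$ be a normal variety over a perfect field of characteristic $p>0$, let $\Delta$ be a $\bQ$-divisor such that $K_X+\Delta$ is algebraically $\bQ$-Cartier, and let $\ba$ be a nonzero ideal sheaf. Then there is a regular separable alteration $\pi:Y\to X$ such that \eqref{eq.Main} holds for all real numbers $\lambda\ge0$.
\end{mainthm*}

\noindent The hypothesis holds whenever $K_X+\Delta$ is algebraically equivalent to a $\bQ$-Cartier divisor, with no restriction on the singular locus. By Proposition \ref{prop.Criterion}, it also holds for \emph{every} $\Delta$ on a normal surface whose resolution graphs are trees, and for $\Delta=0$ on the cone over a smooth polarized variety $(V,L)$ with $K_V$ numerically proportional to $L$.

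As in \cite{STZ}, we first need to control the jumping numbers. Without a hypothesis on $K_X+\Delta$ they can be irrational \cite{Aj}, and their counterparts in characteristic zero can accumulate \cite{HU}. Graf and Schwede \cite{GS} proved discreteness when the anti-canonical algebra is finitely generated outside a finite set. The following gives a new case of \cite[Question 6.2]{BSTZ}.

\begin{theorem*}[Theorem \ref{thm.DiscRat}]
If $K_X+\Delta$ is algebraically $\bQ$-Cartier, then the $F$-jumping numbers of $\tau(X;\Delta,\ba^\lambda)$ lie in $\frac1l\bZ$ for some integer $l\ge1$.
\end{theorem*}

The exact analogue of the characteristic zero theorem would allow every numerically $\bQ$-Cartier divisor. That statement is false, already for surfaces with $\Delta=0$ and $\lambda=0$.

\begin{theorem*}[Theorem \ref{thm.Counter}]
Over every algebraically closed field $k\ne\overline{\mathbb F}_p$ of characteristic $p>0$, there is a normal surface $X$ such that no alteration computes $\tau(X)$. Its resolution graph has exactly one cycle.
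\end{theorem*}

Earlier proofs use that the divisors $p^e(K_X+\Delta)$ take finitely many values modulo Cartier divisors. Under our hypothesis they can instead form an infinite orbit in an abelian variety. We treat all points of this abelian variety at once, by means of the Fourier--Mukai transform of a Cartier module, a tool introduced by Hacon and Patakfalvi \cite{HP}. Rationality then comes from the Mordell--Lang theorem of Hrushovski and Moosa--Scanlon, in the form given by Xie and Yang \cite{XY}. The counterexample is modeled on Kato's construction of complex surfaces of class VII \cite{Ka}.

\section{Preliminaries}

We work over a perfect field $k$ of characteristic $p>0$, and $X$ is always a normal variety. An \emph{alteration} is a proper, surjective, generically finite morphism from a normal variety. A \emph{finite cover} is a finite alteration.

An alteration $\pi:Y\to X$ has a trace map $\Tr_\pi:\pi_*\omega_Y\to\omega_X$. It is nonzero, is compatible with composition, and extends to rational sections. For separable $\pi$ and compatible canonical divisors it is induced by the field trace \cite[Section 2]{BST}. We write $\Phi^e$ for the trace of the Frobenius $F^e$, and $\Phi^e_c$ for the map $\eta\mapsto\Phi^e(c\eta)$. If $\rho:Y'\to Y$ is an alteration and $\Theta$ is an $\bR$-Cartier divisor on $Y$, a check in codimension one gives
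\begin{equation}\label{eq.Trace}
\Tr_\rho\big(\rho_*\omega_{Y'}(-\lfloor\rho^*\Theta\rfloor)\big)\subseteq\omega_Y(-\lfloor\Theta\rfloor).
\end{equation}
We often omit pullbacks of line bundles and Cartier divisors from the notation.

\begin{definition}\label{def.Cartier}
Let $\Gamma$ be a $\bQ$-divisor on $X$.
\begin{enumerate}
\item A \emph{numerical pullback} of $\Gamma$ along an alteration $\pi:Y\to X$ is a $\pi$-numerically trivial $\bQ$-Cartier $\bQ$-divisor $\pi^*\Gamma$ which agrees with the usual pullback over $X_{\reg}$. If one exists for some $\pi$, then $\Gamma$ is \emph{numerically $\bQ$-Cartier}.
\item A Weil divisor $P$ on a normal variety $U$ over $\bar k$ is \emph{algebraically equivalent to zero} if there are a smooth connected variety $T$ and a line bundle on $U_{\reg}\times T$ which has both $\O(P)$ and $\O$ among its fibers over $T(\bar k)$.
\item $\Gamma$ is \emph{algebraically $\bQ$-Cartier} if $X_{\bar k}$ has an \'etale cover by varieties on each of which a positive multiple of $\Gamma$ is integral and algebraically equivalent to zero.
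\end{enumerate}
\end{definition}

By the negativity lemma, applied over the Stein factorization of $\pi$, a numerical pullback is unique, and it is effective if $\Gamma$ is. That (3) implies (1) will be seen in the proof of Theorem \ref{thm.Main}.

From now on $\Gamma=K_X+\Delta$, and we write $\tau(\Gamma,\ba^\lambda)$ for the big test ideal $\tau(X;\Delta,\ba^\lambda)$. It is a fractional ideal if $\Delta$ is not effective. The following standard facts require no Cartier hypothesis; see \cite{HT}, \cite[Section 3]{BSTZ} and \cite{CEMS}.

\begin{proposition}\label{prop.Basic}
Let $X=\Spec R$, and let $\ba\neq0$ be generated by $r$ elements.
\begin{enumerate}
\item There is $0\ne c_1\in R$ such that, for every nonzero multiple $c$ of $c_1$ and every $e_0\ge0$,
\[
\tau(\Gamma,\ba^\lambda)=\sum_{e\ge e_0}\Phi^e_c\Big(\ba^{\lceil p^e\lambda\rceil}\,\O_X(K_X-\lceil p^e\Gamma\rceil)\Big).
\]
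\item $\Phi\big(\tau(p\Gamma,\ba^{p\lambda})\big)=\tau(\Gamma,\ba^\lambda)$.
\item $\tau(\Gamma,\ba^{\lambda+\varepsilon})\subseteq\tau(\Gamma,\ba^\lambda)$ for $\varepsilon>0$, with equality for small $\varepsilon$.
\item $\tau(\Gamma,\ba^\lambda)=\ba\,\tau(\Gamma,\ba^{\lambda-1})$ for $\lambda\ge r$.
\item The formation of $\tau(\Gamma,\ba^\lambda)$ commutes with \'etale base change and with $-\otimes_k\bar k$.
\end{enumerate}
\end{proposition}

Call an alteration $\pi:Y\to X$ \emph{adapted} if $\pi^*\Gamma$ exists and $\ba\O_Y=\O_Y(-G)$ is invertible. In that case $J_\pi(\lambda)$ denotes the right side of \eqref{eq.Main}.

We will use two observations when $X=\Spec R$. First, every divisor on $Y$ is bounded above by $\Div(c)$ for some $0\ne c\in R$. Second, if $\pi$ is projective, relative Fujita vanishing \cite[Theorem 1.5]{Kee} gives a Cartier divisor $A$ on $Y$ with
\begin{equation}\label{eq.Fujita}
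H^i(Y,\omega_Y(A)\otimes N)=0\quad\text{for all $i>0$ and all $\pi$-nef line bundles $N$.}
\end{equation}

\begin{lemma}\label{lem.Formula}
Let $X=\Spec R$, let $\pi:Y\to X$ be adapted, and put $\Theta=\pi^*\Gamma+\lambda G$.
\begin{enumerate}
\item We have $\tau(\Gamma,\ba^\lambda)\subseteq J_\pi(\lambda)$.
\item Suppose $\pi$ is projective. Let $\Theta_e$ be integral divisors such that all $\Theta_e-p^e\Theta$ lie between two fixed divisors. Then for every sufficiently large divisor $B$ on $Y$ and every $e_0$,
\[
\tau(\Gamma,\ba^\lambda)=\Tr_\pi\Big(\sum_{e\ge e_0}\Phi^eH^0\big(Y,\omega_Y(-\Theta_e-B)\big)\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With $q=p^e$, put $I_e=\ba^{\lceil q\lambda\rceil}\O_X(K_X-\lceil q\Gamma\rceil)$ and $J_e=\Tr_\pi H^0(Y,\omega_Y(-\Theta_e))$. We claim that there is $c\ne0$, independent of $e$, with $cI_e\subseteq J_e$, and with $cJ_e\subseteq I_e$ if $\pi$ is projective. Then (2) follows from Proposition \ref{prop.Basic}(1). So does (1), on taking $\Theta_e=\lfloor q\Theta\rfloor$ and applying \eqref{eq.Trace} to Frobenius.

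If $\Div_X(s)\ge q\Gamma$, then $\Div_Y(s)\ge q\pi^*\Gamma$. Hence, for a fixed divisor $B_1$ bounding all $\Theta_e-q\Theta$ from above,
\[
\ba^{\lceil q\lambda\rceil}\,\O_X(-\lceil q\Gamma\rceil)\cdot\Tr_\pi H^0(Y,\omega_Y(-B_1))\subseteq J_e.
\]
The last factor is nonzero and independent of $e$, which gives the first inclusion.

For the second, choose $m$ with $m\Gamma$ integral and $m\pi^*\Gamma$ Cartier, and put $P=m\lfloor q/m\rfloor\pi^*\Gamma$. By \eqref{eq.Fujita}, the Koszul complex of the surjection $\O_Y^r\to\O_Y(-G)$ gives
\[
H^0(\omega_Y(A-P-nG))=\ba\, H^0(\omega_Y(A-P-(n-1)G))\qquad(n\ge r).
\]
Thus $H^0(\omega_Y(A-P-(\lceil q\lambda\rceil+r)G))\subseteq\ba^{\lceil q\lambda\rceil}H^0(\omega_Y(A-P))$. Moreover $\Tr_\pi H^0(\omega_Y(-P))$ is contained in $\O_X(K_X-m\lfloor q/m\rfloor\Gamma)$, as one checks over $X_{\reg}$. All remaining differences of divisors are bounded independently of $e$, so one element $c$ absorbs them.
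\end{proof}

By \eqref{eq.Trace} and part (1), if $J_\pi(\lambda)=\tau(\Gamma,\ba^\lambda)$, then the same holds for every alteration that factors through $\pi$. The next lemma is the familiar argument of Hochster and Huneke for the existence of test elements.

\begin{lemma}\label{lem.TestElement}
Let $Y\to\Spec R$ be an alteration. There is $0\ne c\in R$ with the following property: for every divisor $B\geq 0$ on $Y$ there is $e$ such that
\[
c\,H^0(Y,\omega_Y\otimes N)\subseteq\Phi^eH^0(Y,\omega_Y(-B)\otimes N^{p^e})\quad\text{for all line bundles }N.
\]
\end{lemma}

\begin{proof}
View elements of $R$ as endomorphisms of $\omega_Y$. If $x$ factors through $\Phi^e_y:F^e_*\omega_Y\to\omega_Y$ and $y$ factors through $\Phi^{e'}_z$, then $x$ factors through $\Phi^{e+e'}_z$.

Choose $b\ne0$ such that $Y_b$ is affine and regular. Since $\Phi$ splits on $Y_b$, we may replace $b$ by a power and assume that $b$ factors through $\Phi$. Then $b^2$ factors through $\Phi^1_{b^p}$, so by induction $b^2$ factors through every $\Phi^e$. Hence $b^3$ factors through $\Phi^e_{b^{p^e}}$.

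Given $B$, pick $z\neq0$ with $\Div(z)\ge B$. For some $e'$ the map $\Phi^{e'}_z$ is split surjective on $Y_b$, so $b^{p^e}$ factors through it for $e\gg0$. Thus $c=b^3$ factors through $\Phi^{e+e'}_z$. Now tensor with $N$ and take sections.
\end{proof}

\section{A single cover for a family of line bundles}

In this section $k$ is algebraically closed. We begin with a derived form of the equational lemma of \cite{HH,HL}. The idea of comparing the absolute integral closure with its generic point comes from \cite{Bh2}.

\begin{lemma}\label{lem.Equational}
Let $Y$ be a smooth quasi-projective variety, and let $\cE\in D^b_{\rm coh}(Y)$ be acyclic at the generic point. Suppose that $u:\omega_Y\to\cE$ and $\kappa:F_*\cE\to\cE$ satisfy $u\circ\Phi=\kappa\circ F_*u$. Then $u\circ\Tr_\rho=0$ for some finite cover $\rho:Y'\to Y$.
\end{lemma}

\begin{proof}
Put $\cF=R\mathcal Hom(\cE,\omega_Y)$. By duality and adjunction we get maps $v:\cF\to\O_Y$ and $\phi:F^*\cF\to\cF$ with $F^*v=v\circ\phi$. It suffices to find $\rho$ such that the composite $\cF\to\O_Y\to\rho_*\O_{Y'}$ is zero.

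Represent $\cF^\vee$ by a bounded complex $\cV$ of vector bundles, and let $\gamma=\phi^\vee:\cV\to F^*\cV$. Then $v\in\mathbb H^0(Y,\cV)$ and $\gamma(v)=F^*v$. Let $\O^+$ be the integral closure of $\O_Y$ in an algebraic closure $\bar K$ of $K(Y)$. The rule $x\otimes a\mapsto F^*x\otimes a^p$ is a map of complexes of abelian sheaves, which we call $\mathrm{Fr}$. We claim that
\[
\mathrm{Fr}-\gamma:\ \cV\otimes\O^+\longrightarrow F^*\cV\otimes\O^+
\]
is an isomorphism in the derived category of abelian sheaves on $Y$.

Over an affine open set $\Spec S$ on which the terms of $\cV$ are free, $\gamma$ is represented by a chain map. In each degree our map then has the form
\[
(S^+)^m\to(S^+)^m,\qquad x\mapsto(x_1^p,\dots,x_m^p)-Ux,
\]
for a matrix $U$. For $y\in(S^+)^m$, the equations $(x_1^p,\dots,x_m^p)-Ux=y$ define a free $S^+$-algebra of rank $p^m$. So they have a solution over $\bar K$, and every such solution lies in $(S^+)^m$. Hence the map of complexes is surjective, and it has the same kernel as the corresponding surjection $\cV\otimes\bar K\to F^*\cV\otimes\bar K$. The last two complexes are acyclic, so the kernel is acyclic. This proves the claim.

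It follows that $v$ vanishes in $\mathbb H^0(Y,\cV\otimes\O^+)=\varinjlim_\rho\mathbb H^0(Y,\cV\otimes\rho_*\O_{Y'})$.
\end{proof}

\begin{theorem}\label{thm.Family}
Let $\bar Y$ be a smooth projective variety, and let $Y\subseteq\bar Y$ be an open set with a projective alteration $Y\to\Spec R$. Let $L$ be a globally generated line bundle on $Y$, and let $0\ne c\in R$. Then there is a finite cover $\rho:Y'\to Y$ such that
\begin{equation}\label{eq.Family}
\Tr_\rho H^0(Y',\omega_{Y'}\otimes N)\subseteq\sum_{e\ge0}\Phi^e_cH^0(Y,\omega_Y\otimes N^{p^e})
\end{equation}
for every line bundle $N=M\otimes L^n$ with $M\in\Pic^0(\bar Y)$ and $n\ge0$.
\end{theorem}

\begin{proof}
\emph{Step 1: the transform.} Let $W$ be the abelian variety $\Pic^0(\bar Y)_{\red}$, and let $\cP$ be the Poincar\'e bundle on $\bar Y\times W$, normalized at a point of $\bar Y$. For a $k$-scheme $T$, let $\sigma:T\times W^{(p)}\to T\times W$ be the base change of $F:T\to T$ along the projection. By the universal property of $\cP$, we have $\sigma^*\cP\cong(1\times V)^*\cP$ for a morphism $V:W^{(p)}\to W$. On points $V$ is $M\mapsto M^p$, so it is finite and flat.

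The bundle $L$ and a closed embedding of $\Spec R$ define a proper morphism $g:Y\to Z=\bP^a\times\bA^b$ with $g^*\O(1)=L$. Define
\[
\sS:D^b_{\rm coh}(Y)\to D^b_{\rm coh}(Z\times W),\qquad\sS(\cG)=R(g\times1)_*(\pr_Y^*\cG\otimes\cP),
\]
and put $\sS^0=\mathcal H^0\sS$. Since $Y$ and $Z$ are smooth and $W$ is proper, $\sS$ has the right adjoint
\[
\sS^R(\cC)=R\pr_{Y*}\big(\cP^{-1}\otimes(g\times1)^!\cC\big),
\]
with values in $D^b_{\rm coh}(Y)$. The functor $\Psi=\sigma_*(1\times V)^*$ is exact on coherent sheaves on $Z\times W$. Flat base change and the projection formula give
\[
\pr_Y^*F_*\cG\otimes\cP\cong\sigma_*(1\times V)^*(\pr_Y^*\cG\otimes\cP),
\]
and therefore an isomorphism of functors $\sS\circ F_*\cong\Psi\circ\sS$.

\emph{Step 2: the cover.} Let $\cT\subseteq\sS^0(\omega_Y)$ be the sum of the images of the maps $\sS^0(\Phi^e_c)$ for $e\ge0$. Form the triangle
\[
\cT\longrightarrow\sS(\omega_Y)\xrightarrow{\ \alpha\ }\cC\xrightarrow{\ +1\ }.
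\]
The map $\sS(\Phi):\Psi\sS(\omega_Y)\to\sS(\omega_Y)$ sends $\Psi\cT$ into $\cT$, because $\Phi\circ F_*\Phi^e_c=\Phi^{e+1}_c$. Hence there is $\kappa_\cC:\Psi\cC\to\cC$ with $\kappa_\cC\circ\Psi\alpha=\alpha\circ\sS(\Phi)$.

Put $\cE=\sS^R\cC$. Let $u:\omega_Y\to\cE$ be adjoint to $\alpha$, and let $\kappa:F_*\cE\to\cE$ be adjoint to
\[
\sS F_*\cE\cong\Psi\sS\sS^R\cC\longrightarrow\Psi\cC\xrightarrow{\ \kappa_\cC\ }\cC.
\]
Then $\kappa\circ F_*u$ is adjoint to $\kappa_\cC\circ\Psi\alpha$, and $u\circ\Phi$ is adjoint to $\alpha\circ\sS(\Phi)$, so the two are equal. The complex $\cC$ vanishes over any open subset of $Z$ over which $g$ is finite and $c$ is invertible. So $\cE$ is generically acyclic.

Lemma \ref{lem.Equational} now gives $\rho$ with $u\circ\Tr_\rho=0$, that is, $\alpha\circ\sS(\Tr_\rho)=0$. Hence $\sS(\Tr_\rho)$ factors as
\[
\sS(\rho_*\omega_{Y'})\longrightarrow\cT\longrightarrow\sS(\omega_Y).
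\]

\emph{Step 3: large $n$.} Let $h:Z\times W\to\bA^b\times W$ be the projection. Put $\sS_n(\cG)=Rh_*(\sS(\cG)(n))$ and $\cT_n=Rh_*(\cT(n))$. By base change, the derived fiber of $\sS_n(\cG)$ at $M\in W(k)$ is $R\Gamma(Y,\cG\otimes N)$, where $N=M\otimes L^n$.

For some $e_1$, the sheaf $\cT$ is the image of $\sS^0(\beta)$, where
\[
\beta=\sum_{e\le e_1}\Phi^e_c:\ \cG_1=\bigoplus_{e\le e_1}F^e_*\omega_Y\longrightarrow\omega_Y.
\]
By Serre vanishing there is $n_0$ such that, for $n\ge n_0$, the complex $\cT_n$ is a sheaf and $\mathcal H^0\sS_n(\cG_1)\to\cT_n$ is surjective. The composite of this surjection with $\cT_n\to\sS_n(\omega_Y)$ factors through $\sS_n(\beta)$.

Take $H^0$ of the derived fibers at $M$. For a sheaf this is the ordinary fiber, which preserves surjections. So the image of the fiber of $\cT_n$ in $H^0(Y,\omega_Y\otimes N)$ lies in $\beta H^0(Y,\cG_1\otimes N)$. By Step 2, this image contains the left side of \eqref{eq.Family}. This proves \eqref{eq.Family} for all $M$ and all $n\ge n_0$.

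\emph{Step 4: all $n$.} The same argument with $\O_Y$ in place of $L$ gives a cover for $n=0$. Choose $\rho$ dominating both covers, and choose $j$ with $p^j\ge n_0$. For any $N$ as in the statement, \eqref{eq.Family} holds for $\rho$ and $N^{p^j}$. Applying $\Phi^j$ shows that it holds for $F^j\circ\rho$ and $N$.
\end{proof}

\begin{setting}\label{set.Standard}
Suppose that $X=\Spec R$, that $\ba\neq0$ is generated by $r$ elements, and that $m\Gamma$ is algebraically equivalent to zero. Let $\bar X$ be the normalization of a projective closure of $X$, and extend $\ba$ to $\bar X$. By \cite[Theorem 4.1]{dJ}, there is a smooth projective alteration $\bar Y\to\bar X$. Let $\pi:Y\to X$ be its restriction.

Pull back the line bundle of Definition \ref{def.Cartier}(2) to $\pi^{-1}(X_{\reg})\times T$, and extend it to the smooth variety $\bar Y\times T$. The difference of two of its fibers shows that $\pi^*\Gamma$ exists and that $m\pi^*\Gamma$ is the restriction of an algebraically trivial divisor on $\bar Y$. Since $\Pic^0(\bar Y)$ is divisible, $m\pi^*\Gamma=mP|_Y+\Div(h)$ with $P$ algebraically trivial. Replace $\bar Y$ by a larger smooth projective alteration, on which $h$ has an $m$-th root and $\ba$ is invertible. We then have
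\[
\ba\O_{\bar Y}=\O_{\bar Y}(-G),\qquad\O_Y(-\pi^*\Gamma)\cong M_0|_Y,\qquad M_0\in W(k),\quad W=\Pic^0(\bar Y)_{\red}.
\]

For $M\in W(k)$, $\lambda\ge0$ and a sufficiently large divisor $B$ on $Y$, put
\[
\tau(M,\lambda)=\sum_{e\ge e_0}\Phi^eH^0\big(Y,\omega_Y\otimes M^{p^e}(-\lceil p^e\lambda\rceil G-B)\big)\subseteq H^0(Y,\omega_Y\otimes M).
\]
Let $Y\to X'\to X$ be the Stein factorization. A divisor of $M^{-1}|_Y$ is the numerical pullback of its image on $X'$. So Lemma \ref{lem.Formula} identifies $\tau(M,\lambda)$ with a test ideal on $X'$. In particular it is independent of $B$ and $e_0$, and it satisfies Proposition \ref{prop.Basic}(2)--(4). The same lemma gives
\begin{equation}\label{eq.Down}
\tau(\Gamma,\ba^\lambda)=\Tr_\pi\tau(M_0,\lambda).
\end{equation}
\end{setting}

\begin{corollary}\label{cor.Family}
In Setting \ref{set.Standard}, fix $l\ge1$. There is a projective alteration $\rho:Y'\to Y$, on which $\frac1lG$ is Cartier, such that
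\[
\tau(M,\lambda)=\Tr_\rho H^0\big(Y',\omega_{Y'}\otimes M(-\lambda G)\big)\quad\text{for all }M\in W(k)\text{ and all }\lambda\in\tfrac1l\bZ_{\ge0}.
\]
\end{corollary}

\begin{proof}
Choose a smooth projective alteration $\bar Y_1\to\bar Y$ on which the generators of $\ba$ have $l$-th roots. Over $X$, these roots generate the line bundle $L=\O_{Y_1}(-\frac1lG)$. Apply Theorem \ref{thm.Family} to $Y_1$ and $L$, with $c$ as in Lemma \ref{lem.TestElement}. For $N=M(-\lambda G)$, the right side of \eqref{eq.Family} then lies in $\sum_e\Phi^eH^0(Y_1,\omega_{Y_1}(-B)\otimes N^{p^e})$ for every $B\ge 0$. Now Lemma \ref{lem.Formula}(2), applied to $Y_1\to X'$, gives the inclusion $\supseteq$, and Lemma \ref{lem.Formula}(1) gives $\subseteq$.
\end{proof}

\section{Discreteness and rationality}

A number $t>0$ is a \emph{jumping number} of a decreasing family $\tau(\lambda)$ if $\tau(\lambda)\ne\tau(t)$ for all $\lambda<t$. We first bound the number of jumps, uniformly in $M$. The use of global generation for this purpose follows \cite{GS}.

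\begin{lemma}\label{lem.Bounded}
In Setting \ref{set.Standard}, the following hold.
\begin{enumerate}
\item There is $C$ such that, for every $M\in W(k)$, the chain $\{\tau(M,\lambda)\}_{0\le\lambda\le r}$ has length at most $C$.
\item For rational numbers $0\le\alpha<\beta$, the set of $M\in W(k)$ with $\tau(M,\alpha)\ne\tau(M,\beta)$ is constructible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $d=\dim X$, and let $H$ be the pullback to $\bar Y$ of the hyperplane at infinity. It is big and globally generated, and its complement is $Y$. Choose an integer $h>0$ with $hH-G$ nef, and put $j_0=hr+d+1$. We show that for $\lambda\le r$, the $R$-module $\tau(M,\lambda)$ is generated by elements of
\[
\Lambda_M=H^0(\bar Y,\omega_{\bar Y}\otimes M(j_0H)).
\]
This suffices, since $\dim\Lambda_M$ is bounded on $W$.

Since $H$ is big, there are arbitrarily large effective divisors $B$ on $\bar Y$ such that $A=bH-B$ is ample for some $b$. After passing to a multiple, we may assume by Fujita vanishing that no nef twist of $\omega_{\bar Y}(A)$ has higher cohomology. For $q=p^e\ge b$, put
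\[
\cG_e=F^e_*\big(\omega_{\bar Y}\otimes M^q(-\lceil q\lambda\rceil G-B)\big).
\]
If $j\ge j_0-d$, then $(qj-b)H-\lceil q\lambda\rceil G$ is nef, so $\cG_e(jH)$ has no higher cohomology. The Koszul complex on $d+1$ linear forms without common zeros on $\bar X$ now shows that $\bigoplus_{j\ge j_0}H^0(\cG_e(jH))$ is generated in degree $j_0$. Hence $H^0(Y,\cG_e)$ is generated over $R$ by $H^0(\bar Y,\cG_e(j_0H))$, and $\Phi^e$ maps this space into $\Lambda_M$.

(2) By Corollary \ref{cor.Family}, both modules are images of trace maps from an alteration $Y'$ which is independent of $M$. Let $W_1\subseteq W$ be a closed subvariety. Twist $\omega_{Y'}(-\alpha G)$, $\omega_{Y'}(-\beta G)$ and $\omega_Y$ by $\cP$, and push them forward to $X\times W_1$. By generic flatness and base change, over a dense open subset of $W_1$ these direct images, and the images of the trace maps between them, commute with passage to fibers. There $\tau(M,\alpha)/\tau(M,\beta)$ is the fiber of a coherent sheaf. Chevalley's theorem and Noetherian induction finish the proof.
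\end{proof}

Next we show that an orbit of multiplication by $p$ splits into finitely many generic sequences. We use the following special case of \cite[Theorem 1.5]{XY}, obtained by applying that theorem to a translation. Let $W$ be an abelian variety over an algebraically closed field of characteristic $p$, let $x$ be a closed point, and let $B\subseteq W$ be closed. Then, up to a finite set, $\{n\ge0: nx\in B\}$ consists of the nonnegative elements of finitely many arithmetic progressions and finitely many sets
\begin{equation}\label{eq.pSet}
\Big\{c_0+\sum_{i=1}^{a}\sum_{j=0}^{b}c_{ij}\,q^{2^jn_i}\ :\ n_1,\dots,n_a\ge0\Big\},
\end{equation}
where $q$ is a power of $p$ and $c_0,c_{ij}\in\bQ$.

\begin{lemma}\label{lem.Generic}
For $W$ and $x$ as above, there is $s\ge1$ with the following property. If a constructible subset of $W$ contains $p^ex$ for infinitely many $e$ in a residue class modulo $s$, then it contains $p^ex$ for all large $e$ in that class.
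\end{lemma}

\begin{proof}
We first show that $\{e:p^ex\in B\}$ is eventually periodic for closed $B$. The set of $e$ with $p^e$ in a given arithmetic progression is eventually periodic. Membership of $p^e$ in \eqref{eq.pSet} is expressed by an equation $\sum_i a_ip^{y_i}=0$, with fixed $a_i\in\bQ^\times$ and with exponents $y_i$ that are linear in $e,n_1,\dots,n_a$.

Split a solution into minimal vanishing subsums. Within each of them the differences $y_i-y_j$ are bounded in terms of the $a_i$. Indeed, if the exponents had a large gap, the nonzero sum of the terms above the gap would exceed the sum of the others in absolute value. So the solutions form a finite union of sets defined by equations $y_i-y_j=\text{constant}$. The resulting set of $e$ is definable in Presburger arithmetic, and is therefore eventually periodic.

The closure $\Omega$ of $\{p^ex:e\ge e_0\}$ is independent of $e_0\gg0$. Multiplication by $p$ is finite and maps $\Omega$ onto itself, so it permutes the irreducible components. Choose $s$ such that $p^s$ fixes each of them. For large $e$ in one class modulo $s$, the points $p^ex$ lie in one component $\Omega_1$.

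Suppose that a closed set $B\subsetneq\Omega_1$ contained infinitely many of these points, counted by their exponents. Then it would contain $p^ex$ for all $e$ in an arithmetic progression, say of difference $b$. This gives $\Omega\subseteq\bigcup_{i<b}p^iB$, which is impossible as $\dim B<\dim\Omega_1$. Finally, a constructible subset of $\Omega_1$ either lies in such a $B$ or contains the complement of one.
\end{proof}

\begin{theorem}\label{thm.DiscRat}
Let $X$ be a normal variety over a perfect field, let $K_X+\Delta$ be algebraically $\bQ$-Cartier, and let $\ba\neq0$. Then there is $l\ge1$ such that all jumping numbers of $\tau(X;\Delta,\ba^\lambda)$ lie in $\frac1l\bZ$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop.Basic}(5) we may work in Setting \ref{set.Standard}. By \eqref{eq.Down} it is enough to treat $\tau(M_0,\lambda)$. For any $M$, if $t>r$ is a jumping number of $\tau(M,\lambda)$, then so is $t-1$, by Proposition \ref{prop.Basic}(4). By Lemma \ref{lem.Bounded}(1), there are thus finitely many jumping numbers modulo $\bZ$. It remains to show that each jumping number $t$ of $\tau(M_0,\lambda)$ is rational.

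Put $M_e=M_0^{p^e}$. By Proposition \ref{prop.Basic}(2), $p^et$ is a jumping number for $M_e$. Hence $M_e$ has a jumping number $t_e\in(0,r]$ with $t_e\equiv p^et\pmod\bZ$.

Take $s$ from Lemma \ref{lem.Generic}, and let $e$ run through one class modulo $s$. Suppose that the $t_e$ had more than $C$ limit points. Choose $C+1$ disjoint intervals $(\alpha_i,\beta_i]\subseteq(0,r]$ with rational endpoints, each containing $t_e$ for infinitely many $e$. For each $i$ we have $\tau(M_e,\alpha_i)\ne\tau(M_e,\beta_i)$ for infinitely many $e$. By Lemmas \ref{lem.Bounded}(2) and \ref{lem.Generic}, this holds for all large $e$ in the class. That contradicts Lemma \ref{lem.Bounded}(1).

So the sequence $p^et$ has finitely many limit points in $\bR/\bZ$. They form a finite set stable under multiplication by $p$, and are therefore rational. If $n$ is a common denominator, then $p^ent\to0$ in $\bR/\bZ$. Multiplication by $p$ expands distances near $0$, so $p^ent\in\bZ$ for large $e$.
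\end{proof}

\section{The existence of a single alteration}

Two more lemmas are needed, one to make the alteration separable and one to glue over an \'etale cover. The first rests on the approximation trick of Singh \cite{Si}.

\begin{lemma}\label{lem.Separable}
Let $\pi:Y\to\Spec R$ be a projective alteration, and let $Y''\to Y$ be a finite cover. There is a separable finite cover $Y'\to Y$ such that, for every $\pi$-nef line bundle $N$,
\[
\Tr H^0(Y',\omega_{Y'}\otimes N)\subseteq\Tr H^0(Y'',\omega_{Y''}\otimes N)\quad\text{in }H^0(Y,\omega_Y\otimes N).
\]
\end{lemma}

\begin{proof}
Let $\cB$ be the direct image of $\O_{Y''}$ on $Y$, and put $\cG=\omega_Y\otimes N$. The right side is $J=\{\eta(1):\eta\in\Hom(\cB,\cG)\}$.

Multiplication by some nonzero element of $R$ on $\cB$ factors through a free $\O_Y$-module. Multiplication by another on $\omega_Y$ factors through $\omega_Y(A)$, with $A$ as in \eqref{eq.Fujita}. So one element $0\ne c\in R$ kills $\Ext^1(\cB,\cG)$ for all $N$. After replacing $c$ by a multiple, there is also a map $\cB\to\O_Y$ with $1\mapsto c$. Then $cH^0(\cG)\subseteq J$.

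Let $\O^s\subseteq\O^+$ be the integral closures of $\O_Y$ in the separable and algebraic closures of $K(Y)$. The map $\O^s/c^2\to\O^+/c^2$ is injective by normality. It is also surjective: if $x^q\in\O^s$ with $q=p^e>1$, then a root $y$ of $y^q-c^{2q}y-x^q$ lies in $\O^s$, and $y-x=c^2y^{1/q}$. Since $\cB$ is coherent, we obtain a map $\cB\to\cB'/c^2$ with $1\mapsto1$, where $\cB'$ is the direct image of $\O_{Y'}$ for a separable finite cover $Y'$.

Any $\eta':\cB'\to\cG$ now induces a map $\cB\to\cG/c^2\cG$. Its reduction modulo $c$ lifts to a map $\cB\to\cG$, because the obstruction lies in $c\Ext^1(\cB,\cG)=0$. Hence $\eta'(1)\in J+cH^0(\cG)=J$.
\end{proof}

\begin{lemma}\label{lem.Glue}
Let $U_i\to X$ be finitely many \'etale morphisms of varieties, and let $Y_i\to U_i$ be separable alterations. There is a separable alteration $Y\to X$ such that every connected component of $Y\times_XU_i$ dominates $Y_i$ over $U_i$.
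\end{lemma}

\begin{proof}
Compactify $Y_i\to X$ to an alteration $\bar Y_i\to X$. Let $K'$ be a finite Galois extension of $K(X)$ containing all $K(Y_i)$. Choose $Y$ with function field $K'$ such that each of the finitely many $K(X)$-embeddings $K(Y_i)\to K'$ induces a morphism $Y\to\bar Y_i$.

A component of $Y\times_XU_i$ corresponds to an embedding $K(U_i)\to K'$. Extend this embedding to $K(Y_i)$. The resulting morphism from the component to $\bar Y_i\times_XU_i$ sends the generic point to the generic point of $Y_i$. Since $Y_i$ is proper over $U_i$, it is a closed subscheme of $\bar Y_i\times_XU_i$, so the morphism factors through it.
\end{proof}

\begin{theorem}\label{thm.Main}
Let $X$ be a normal variety over a perfect field, let $\Gamma=K_X+\Delta$ be algebraically $\bQ$-Cartier, and let $\ba\ne0$. There is an adapted regular separable alteration $\pi:Y\to X$ such that
\[
\tau(X;\Delta,\ba^\lambda)=\Image\Big(\pi_*\O_Y(\lceil K_Y-\pi^*(K_X+\Delta)-\lambda G\rceil)\xrightarrow{\ \Tr_\pi\ }K(X)\Big)
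\]
for all real $\lambda\ge0$. The same holds for every alteration that factors through $\pi$.
\end{theorem}

\begin{proof}
Suppose first that we are in Setting \ref{set.Standard}, and take $l$ from Theorem \ref{thm.DiscRat}. By Corollary \ref{cor.Family} and \eqref{eq.Down}, an adapted projective alteration $Y''\to X$ computes $\tau(\Gamma,\ba^\lambda)$ for all $\lambda\in\frac1l\bZ_{\ge0}$.

We make it separable. Let $K_0$ be the separable closure of $K(X)$ in $K(Y'')$. The sheaf $\O_{Y''}\cap K_0$ defines a separable projective alteration $Y_0\to X$, and $Y''\to Y_0$ is finite and purely inseparable. A $p$-power of any local equation on $Y''$ lies in $K_0$, so $Y_0$ is adapted.

There is a separable finite cover $Y_1\to Y_0$ on which the pullback of $\Gamma$ and the divisor $\frac1lG$ are Cartier. Indeed, if $h\neq0$ is a regular function and $p\mid m$, then a root $y$ of the separable polynomial $y^m+hy+h$ satisfies $m\Div(y)=\Div(h)$, as $1+y$ is a unit. Enlarge $Y''$ so that it is a finite cover of $Y_1$. Apply Lemma \ref{lem.Separable} to the relatively nef line bundles $\O_{Y_1}(-\pi^*\Gamma-\frac nlG)$. Together with Lemma \ref{lem.Formula}(1), it gives a separable alteration $\pi$ with $J_\pi(\lambda)=\tau(\Gamma,\ba^\lambda)$ for all $\lambda\in\frac1l\bZ_{\ge0}$.

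We pass to real exponents as in \cite{STZ}. Given $\lambda\ge0$, put $\lambda'=\lfloor l\lambda\rfloor/l$. There is no jumping number in $(\lambda',\lambda]$, so Proposition \ref{prop.Basic}(3) gives the last equality in
\[
\tau(\Gamma,\ba^\lambda)\subseteq J_\pi(\lambda)\subseteq J_\pi(\lambda')=\tau(\Gamma,\ba^{\lambda'})=\tau(\Gamma,\ba^\lambda).
\]
Thus $\pi$ works for every $\lambda$.

In general, $X_{\bar k}$ has a finite \'etale covering family of affine varieties to which the above applies. These varieties and their alterations are defined over a finite extension of $k$. By Proposition \ref{prop.Basic}(5), we get an \'etale cover $\{U_i\to X\}$ and adapted separable alterations $Y_i\to U_i$ that work for all $\lambda$. Take $\pi:Y\to X$ as in Lemma \ref{lem.Glue}. By \cite[Theorem 4.1]{dJ} we may assume that $Y$ is regular, while keeping $\pi$ separable.

The numerical pullbacks of $\Gamma$ to the schemes $Y\times_XU_i$ agree on overlaps by uniqueness, so they descend to $Y$. Hence $\pi$ is adapted. The pullback of $J_\pi(\lambda)$ to $U_i$ is the sum of the trace images from the components of $Y\times_XU_i$. Each component dominates $Y_i$, so each image is the test ideal of $U_i$. Proposition \ref{prop.Basic}(5) completes the proof.
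\end{proof}

\section{Isolated singularities and normal surfaces}

In this section $k$ is algebraically closed. At an isolated singularity, the difference between the numerical and the algebraic condition comes from tori in the Picard scheme of the exceptional fiber.

\begin{proposition}\label{prop.Criterion}
Let $f:Y\to X$ be the blowup of an ideal cosupported at a closed point $x$, with $Y$ normal, and let $E=f^{-1}(x)_{\red}$. If $f^*\Gamma$ exists and $\Pic^0(E)$ contains no $\mathbb G_m$, then $\Gamma$ is algebraically $\bQ$-Cartier.
\end{proposition}

\begin{proof}
The divisor $\Gamma$ is $\bQ$-Cartier away from $x$, and we may assume that $x$ is singular. Let $Z$ be the exceptional Cartier divisor. Fix $n$ such that $H^i(Z,\O_Z(-jZ))=0$ for $i>0$ and $j\ge n$.

By Chevalley's structure theorem, a $p$-power multiple of $\Pic^0(E)_{\red}$ is an abelian variety. For divisible $m$, it contains the restriction of the numerically trivial bundle $M=\O_Y(mf^*\Gamma)$. So there are a smooth projective connected curve $T$ and a line bundle on $E\times T$ with $M|_E$ and $\O_E$ among its fibers. A power of the Frobenius of $nZ\times T$ factors through $E\times T$. Pulling back along it, and multiplying $m$ by the same power of $p$, we get a line bundle on $nZ\times T$ with fibers $M|_{nZ}$ and $\O_{nZ}$.

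This bundle extends compatibly to all $jZ\times T$, since $H^2(Z\times T,\O_Z(-jZ)\boxtimes\O_T)=0$ for $j\ge n$. By Grothendieck's existence theorem and Artin approximation \cite{Ar}, it therefore extends from $nZ\times T$ to $Y_U\times T$ for an \'etale neighborhood $U$ of $x$. By the choice of $n$ and the theorem on formal functions, a line bundle on $Y_U$ that is trivial on $nZ$ is trivial over a neighborhood of $x$. So after shrinking $U$, the two fibers are $M$ and $\O$. Restrict to $U_{\reg}\times T$.
\end{proof}

The condition on $\Pic^0(E)$ holds if $E$ is normal, as it is for a cone over a smooth projective variety. It also holds if $E$ is a tree of smooth curves meeting transversally, since $\Pic^0(E)$ is then a product of Jacobians.

\begin{corollary}
Let $X$ be a normal surface with a log resolution whose dual graph has no cycles. Then Theorems \ref{thm.DiscRat} and \ref{thm.Main} hold for every $\bQ$-divisor $\Delta$ and every $\ba\ne0$.
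\end{corollary}

One cycle is enough for the conclusion to fail. The proof comes down to the transcendence of the series $\sum_it^{i-1}w^{-1/p^i}$, a phenomenon familiar from \cite{Ked}.

\begin{theorem}\label{thm.Counter}
Suppose that $t\in k$ is transcendental over $\mathbb F_p$. Then there is a normal affine surface $X$ over $k$, whose resolution graph has exactly one cycle, such that
\[
\tau(X)\subsetneq\Image\Big(\pi_*\O_{Y'}(\lceil K_{Y'}-\pi^*K_X\rceil)\xrightarrow{\ \Tr_\pi\ }K(X)\Big)
\]
for every alteration $\pi:Y'\to X$, where $\pi^*$ is Mumford's pullback.
\end{theorem}

\begin{proof}
\emph{Step 1: a formal surface.} Put $n=4(p-1)\ge2p$, and define
\[
\theta:\bA^2\to\bA^2,\qquad\theta(u,w)=(w,\ w^ph),\qquad h=1-t^{-1}w^{n-p}u.
\]
Let $b:S\to\bA^2$ be the composite of $n$ blowups, each at the point over the origin on the strict transform of the curve $w=u^p$. The exceptional curves $E_1,\dots,E_n$ form a chain. The strict transform $E_0$ of $w=0$ meets this chain transversally, at one point of $E_p$ only. We have $\theta=b\circ\iota$, where $\iota:\bA^2\to S$ is an open immersion that maps the line $w=0$ onto $E_n\setminus E_{n-1}$.

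Let $\mathfrak A$ be the completion of $\bA^2$ along $w=0$, with the origin removed. Let $\mathfrak S$ be the completion of $S$ along $E_0\cup\dots\cup E_n$, with $\iota(0,0)$ removed. Then $\iota$ and $\jmath=b^{-1}$ are open immersions $\mathfrak A\to\mathfrak S$ with disjoint images. Identifying these images gives a smooth formal surface $\mathfrak Y$. The curves $E_0$ and $E_n\setminus\iota(0,0)$ glue to a projective line, which we again call $E_n$.

The reduced fiber $E$ of $\mathfrak Y$ consists of the cycle $E_p,\dots,E_n$ and the tail $E_1,\dots,E_{p-1}$. We have $E_i^2=-2$ for $i<n$. Near $E_n$, the function $w$ on $\mathfrak A$ extends to a function with divisor $E_n+E_{n-1}+pE_p$, so $E_n^2=-p-1$. Put $\varepsilon=(p-1)/(n-p+1)$. The divisor
\[
\sum_{i\le p}iE_i+\sum_{i>p}\big(p-(i-p)\varepsilon\big)E_i
\]
has positive coefficients. Its degree is $0$ on $E_i$ for $i<n$, and is $(1-p)\varepsilon<0$ on $E_n$. Hence the intersection form is negative definite. Fix an integral divisor $Z\ge E$, supported on $E$, with $Z\cdot E_i<0$ for all $i$.

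\emph{Step 2: algebraization.} For $m\gg0$, Serre vanishing gives two sections $s_1,s_2$ that generate $\O_{\mathfrak Y}(-mZ)$. They define a finite morphism from $\mathfrak Y$ to the formal blowup of $\Spec k[[s_1,s_2]]$ at the origin. By Grothendieck's existence theorem and Stein factorization, $\mathfrak Y$ is the completion of a resolution $f:Y\to\Spec R$ of a complete normal local domain $(R,\mathfrak m)$ of dimension two. By \cite[Theorem 3.8]{Ar}, $R\cong\widehat\O_{X,x}$ for a normal affine surface $X$ whose only singular point is $x$. The resolution descends to $X$, being the blowup of an $\mathfrak m$-primary ideal.

\emph{Step 3: the canonical class.} Let $M$ be the line bundle on $\mathfrak Y$ whose sections are the functions $s$ on $\mathfrak S$ with $\iota^*s=t\,\jmath^*s$. Its transition functions are locally constant, so it is numerically trivial. The product $g=\prod_{i\ge0}(\theta^i)^*h^{-4}$ converges $w$-adically and satisfies $g=h^{-4}\theta^*g$. Since $\theta^*(du\wedge dw)=t^{-1}w^n\,du\wedge dw$ and $n-4p=-4$, the form
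\[
\Omega=g\,w^{-4}\,du\wedge dw\qquad\text{satisfies}\qquad\theta^*\Omega=t^{-1}\Omega.
\]
So $s\mapsto s\,b^*\Omega$ identifies $M$ with a twist of $\omega_Y$ by an exceptional divisor. It follows that $M\cong\O_Y(f^*K_X)$.

\emph{Step 4: a class that annihilates the test ideal.} Put $\cQ=\O_Y(*E)/\O_Y$. For $q=p^e$, the module $H^1(Y,M^q\otimes\cQ)=H^2_E(Y,M^q)$ is Matlis dual to $H^0(Y,\omega_Y\otimes M^{-q})$, and pullback is dual to trace. The gluing gives an exact Mayer--Vietoris sequence
\[
H^0(\mathfrak S,\cQ)\xrightarrow{\ \delta_q=\iota^*-t^q\jmath^*\ }H^0(\mathfrak A,\cQ)\xrightarrow{\ \partial_q\ }H^1(Y,M^q\otimes\cQ).
\]
Write $a$ both for $1/w$ on $\mathfrak A$ and for $b^*(1/w)$ on $\mathfrak S$, and put $\xi=\partial_1(a)$. We have $\jmath^*a=a$. Since $n\ge2p$, we also have $\iota^*a=w^{-p}h^{-1}=a^p$ in $\cQ$. Therefore
\begin{equation}\label{eq.Telescope}
a_e=\sum_{i=1}^et^{q(i-1)}a^{p^{e-i}}\qquad\text{satisfies}\qquad\delta_q(a_e)=a^q-t^{eq}a.
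\end{equation}
Thus $F^{e*}\xi=\partial_q(a^q)=t^{eq}\partial_q(a)$. This class is killed by $\mathfrak m$, because $a$ has a simple pole on $\mathfrak A$. So $\xi$ annihilates $\Phi^e_cH^0(Y,\omega_Y\otimes M^{-q})$ for all $c\in\mathfrak m$ and all $e$. By Lemma \ref{lem.Formula}(2), it annihilates $\tau(X)R$.

\emph{Step 5: the class survives in every alteration.} Suppose that the inclusion in the statement is an equality for some alteration. We may assume that this alteration is regular and dominates the resolution. Let $Y'\to Y$ be a connected component of its base change to $R$. Let $E'$ be the preimage of $E$, and let $Z'$ be the pullback of $Z$. By Step 4 and duality, $\xi$ pulls back to zero on $Y'$. So there is a section $s$ of $\O_{Y'}(*E')/\O_{Y'}$ over the pullback of $\mathfrak S$ with $\delta_1(s)=a$.

By \eqref{eq.Telescope}, $\delta_q(s^q-a_e)=t^{eq}a$, whose poles are bounded by $Z'$. Hence $s^q-a_e$ defines a global section of $M^q\otimes\O_{Y'}(*E')/\O_{Y'}(Z')$.

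This sheaf has no nonzero sections. Indeed, by negative definiteness, each nonzero effective divisor $C$ supported on $E'$ has a component $C_1$ with $C\cdot C_1<0$. Then $M^q(Z'+C)$ has negative degree on $C_1$, so $H^0(C,M^q(Z'+C)|_C)=0$ by induction on $C$. We conclude that the poles of $s^q-a_e$ are bounded by $Z'$.

Let $\O'$ be the completed local ring of $Y'$ at a component of $E'$ that dominates $E_n$. It is finite over $k(u)[[w]]$. Extend its valuation $v$ to an algebraic closure, with $v(w)=1$, and let $z$ be the coefficient of $E_n$ in $Z$. Represent $\jmath^*s$ by $x_0\in\O'[1/w]$, and define $x_{j+1}=t^{-p^{j+1}}(x_j^p-w^{-1})$. Then
\begin{equation}\label{eq.Hahn}
v\Big(x_j-\sum_{i=1}^et^{p^j(i-1)}w^{-1/p^i}\Big)\ge-\frac z{p^e}\qquad\text{for all }j,e\ge0.
\end{equation}
For $j=0$ this is the bound just proved, after taking $q$-th roots. The case $(j+1,e)$ follows from the case $(j,e+1)$ by taking $p$-th powers.

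In particular, all $x_j$ lie in $w^{-z}\O'$. Since $w^{-z}\O'/\O'$ has finite dimension over $k(u)$, some nontrivial combination $\sum_jc_jx_j$ with $c_j\in k(u)$ lies in $\O'$. Put $\gamma_i=\sum_jc_jt^{p^j(i-1)}$. The elements $t^{p^j}$ are distinct, so by Vandermonde some $\gamma_i$ is nonzero. Let $i_0$ be the least such index. For $e\ge i_0$, \eqref{eq.Hahn} gives
\[
-\frac1{p^{i_0}}=v\Big(\sum_{i=1}^e\gamma_iw^{-1/p^i}\Big)\ge-\frac z{p^e},
\]
which is false for large $e$.
\end{proof}

\begin{remark}
In the $\bQ$-Cartier case with $\ba$ principal, \cite{STZ} also produces a finite cover. In Theorem \ref{thm.Main} this is impossible in general, even for $\ba=\O_X$. By \cite[Example 6.8]{Bh1}, there are a smooth projective curve $C$ and a degree zero line bundle $M$ such that no finite cover kills $H^1(C,M)$. Let $X$ be a cone over $C$, with resolution $Y\to C$ and punctured cone $U$, and let $\Gamma$ correspond to $M$.

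The classes in $H^1(U,M)$ that come from $C$ extend to $Y$. So they annihilate $H^0(Y,\omega_Y\otimes M^{-1})$, and hence the test ideal. If a finite cover $X'\to X$ computed the test ideal, these classes would vanish on the preimage of $U$. They would then vanish on a resolution $Y'$ of $X'$ dominating $Y$, because $H^1_{E'}(Y',M)=0$ by the argument in Step 5. Restricting to an exceptional curve that dominates $C$ gives a contradiction.
\end{remark}

\end{document}
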